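\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\theoremstyle{plain}
\newtheorem{introthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{const}[thm]{Construction}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\lD}{\mathsf{D}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sI}{\mathsf{I}}
\newcommand{\sO}{\mathsf{O}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\Com}{\mathsf{Com}}
\newcommand{\Lie}{\mathsf{Lie}}
\newcommand{\hoLie}{\mathsf{hoLie}}
\newcommand{\Pois}{\mathsf{Pois}}
\newcommand{\Graphs}{\mathsf{Graphs}}
\newcommand{\HGC}{\mathrm{HGC}}
\newcommand{\MC}{\mathrm{MC}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fg}{\mathfrak{g}}
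\newcommand{\fh}{\mathfrak{h}}
\newcommand{\uh}{\underline{h}}
\newcommand{\hotimes}{\mathbin{\hat\otimes}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\inn}{in}

\begin{document}

\title{Mapping spaces of $E_n$ operads and hairy graphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Fresse, Turchin and Willwacher which identifies the mapping space $\Map^h(\lD_m,\lD_n^{\Q})$ of the little discs operads with the nerve of the hairy graph complex $\HGC_{m,n}$. Up to a contractible choice of gauge, this nerve is the space of strict Hopf operad morphisms from the operad of homotopy Poisson algebras to the graph operad. A vanishing theorem for Ext groups over a category of trees shows that this strict mapping space is already the derived one. The proof covers all $m,n\geq 2$ and all connected components.
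\end{abstract}

\maketitle

\part*{Introduction}

The little discs operads $\lD_n$ were invented to describe iterated loop spaces. The derived spaces of maps between them have since appeared in other subjects. The rational homotopy automorphisms of $\lD_2$ give the Grothendieck--Teichm\"uller group~\cite{Fr}. For $n-m\geq 3$, looping $\Map^h(\lD_m,\lD_n)$ a total of $m+1$ times yields the space of long embeddings $\mathbb{R}^m\hookrightarrow\mathbb{R}^n$ modulo immersions (see~\cite{BW} and the references there).

Fresse, Turchin and Willwacher~\cite{FTW} described these mapping spaces by graphs when the target is replaced by its rationalization $\lD_n^{\Q}$. Our purpose is to prove their theorem by a more direct argument.

\subsection*{Main result}
Let $\HGC_{m,n}$ be the complete dg Lie algebra of connected graphs with hairs. Its differential splits a vertex, and its bracket attaches a hair of one graph to a vertex of another. Let $\Omega_\bullet$ be the simplicial algebra of polynomial forms on the simplices. The nerve $\MC_\bullet(\HGC_{m,n})$ is the simplicial set of Maurer--Cartan elements of $\HGC_{m,n}\hotimes\Omega_\bullet$.

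\begin{introthm}[{\cite[Theorem 1]{FTW}}]\label{thm:main}
For $m,n\geq 2$, there is a weak equivalence
\[
\Map^h(\lD_m,\lD_n^{\Q})\simeq\MC_\bullet(\HGC_{m,n}).
\]
\end{introthm}

The theorem is stated in~\cite{FTW} for $n\geq m\geq 2$, but the inequality $n\geq m$ plays no role here. That article also has a separate theorem for $m=1$, which involves a different $L_\infty$~structure and which we do not treat.

\subsection*{The algebraic results}
Let $\sP$ be the operad of unital commutative dg algebras with a shifted $L_\infty$~structure whose operations $\ell_k$, of degree $m(k-1)-1$, are derivations in each variable. We will see that $\sP$ is a Hopf operad which resolves $H_*(\lD_m)$. Let $\sP^c$ be its dual, and let $\sG$ be the cooperad whose dual is Kontsevich's operad $\Graphs_n$. We write $\Map(\sG,\sP^c)$ for the simplicial set of $\Omega_\bullet$-linear morphisms of Hopf cooperads $\sG\otimes\Omega_\bullet\to\sP^c\otimes\Omega_\bullet$. Neither object is replaced by a resolution in this definition. Theorem~\ref{thm:main} is the combination of the following two statements.

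\begin{introthm}\label{thm:derived}
There is a weak equivalence $\Map(\sG,\sP^c)\simeq\Map^h(\lD_m,\lD_n^{\Q})$.
\end{introthm}

\begin{introthm}\label{thm:strict}
There is a weak equivalence $\Map(\sG,\sP^c)\simeq\MC_\bullet(\HGC_{m,n})$.
\end{introthm}

Theorem~\ref{thm:strict} is close to a tautology. Hairy graphs are the primitive multiderivations in $\Graphs_n$, so they are the possible images of the $\ell_k$, and the $L_\infty$~relations are the Maurer--Cartan equation. Only the graphs with one hair and the image of the product need an argument. For Theorem~\ref{thm:derived}, we regard cooperads as diagrams on trees. The difference between strict and derived maps is then measured by Ext groups. These vanish because $\sP$ is a free right module over the operad generated by the $\ell_k$.

\subsection*{Connection with earlier work}
The proof in~\cite[Sections 1--8]{FTW} constructs Lie structures on complexes of biderivations, and then a fibrant resolution and a simplicial frame for Hopf cooperads. It reaches $\HGC_{m,n}$ through a zigzag of $L_\infty$~morphisms, whose effect in homology is found from earlier computations of deformation complexes~\cite{AT,FW1,TW}. We need none of these steps. Besides standard homotopical algebra and the Koszul property of the Lie operad, we quote two theorems. The first is the rational formality of the little discs operads, which is also an input of~\cite{FTW}. The second is the comparison of operads with dendroidal spaces, due to Cisinski and Moerdijk.

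Several ideas are borrowed. The operad $\sP$ governs the $P_\infty$~algebras of Cattaneo--Felder~\cite{CF}, and Melani~\cite{Me} used it to compare Poisson structures with Maurer--Cartan elements in polyvector fields. Turchin--Willwacher~\cite[Section 6.1]{TW} used a Maurer--Cartan element in hairy graphs to define a morphism of dg operads into $\Graphs_n$. Internally connected graphs come from~\cite{SW}, and the simplicial sets $\Map(-,-)$ of Hopf cooperads from~\cite{FW2}. Our category of trees and the use of trees with levels are due to Boavida de Brito--Weiss~\cite{BW,We}. Boavida de Brito--Horel~\cite{BH} used diagrams of commutative algebras on trees as rational models of operads. Finally, the computation of Section~\ref{sec:ext} is a relative of Pirashvili's Hodge decomposition~\cite{Pi}, which Arone--Turchin~\cite{AT} connected with hairy graphs. What we add is the observation that $\sG$ and $\sP^c$ compute the derived mapping space as they stand, and the proof which results from it.

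\subsection*{Organization of the paper}
After a part of background, Part~\ref{part:diagrams} translates the problem into diagrams of algebras and gives a criterion for a strict mapping space of diagrams to be the derived one. Part~\ref{part:graphs} introduces $\sP$, checks the criterion, and identifies the strict morphisms.

\setcounter{part}{-1}
\part{Background}

We fix our conventions, and we recall the formality theorem and the graph complexes. The integers $m,n\geq 2$ are fixed throughout.

\subsection{Conventions on algebras and operads}
We work over $\Q$. Complexes are unbounded and have a lower grading, so that a $p$-form has degree $-p$. An \emph{algebra} is a unital commutative dg algebra. Algebras form a proper, cofibrantly generated model category, with the quasi-isomorphisms as weak equivalences and the surjections as fibrations (see~\cite{Hi}). Sullivan algebras are cofibrant.

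We write $\Omega(X)$ for the polynomial forms on a simplicial set $X$, and $\langle B\rangle=\Mor(B,\Omega_\bullet)$ for the realization of an algebra $B$. The functor $\Omega$ takes injections to surjections and weak equivalences to quasi-isomorphisms. The simplicial vector space $\Omega^p_\bullet$ of $p$-forms is contractible for each $p$~\cite{BG}.

Operads are symmetric, are indexed by finite sets, and have a term of arity zero. We write $\Com$ for the operad of unital commutative algebras, $\mu_S\in\Com(S)$ for the product, $\mu$ for the binary product, and $e=\mu_\emptyset$ for the unit. A \emph{Hopf cooperad} is an operad in the opposite of the category of algebras, where the cartesian product is $\otimes$. The homology of $\lD_n$ is the Hopf operad $\Pois_n=\Com\circ\Lie_n$, whose bracket is primitive of degree $n-1$. Its dual is denoted by $\Pois_n^c$.

\subsection{The formality of the little discs operads}
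We use formality in the following form, in which $\sC_n$ is the Chevalley--Eilenberg complex of the graded Drinfeld--Kohno Lie algebras.

\begin{thm}[{\cite[Chapter II.14]{Fr}, \cite[Theorems A$'$ and B]{FW1}}]\label{thm:formality}
For each $n\geq 2$, there are a simplicial operad $\sE_n\simeq\lD_n$ with $\sE_n(0)=\sE_n(1)=*$, a Hopf cooperad $\sC_n$ whose components are Sullivan algebras, a quasi-isomorphism $\sC_n\to\Pois_n^c$, and an operad morphism $\sE_n\to\langle\sC_n\rangle$ whose adjoints $\sC_n(S)\to\Omega(\sE_n(S))$ are quasi-isomorphisms. The operad $\langle\sC_n\rangle$ is a model of the rationalization $\lD_n^{\Q}$.
\end{thm}

\subsection{The graph cooperad}
We follow~\cite{Ko} and~\cite[Section 7]{FTW}. The space $\sG(S)$ is spanned by the finite graphs with external vertices $S$ and unlabelled internal vertices of valence at least three, in which every component has an external vertex. Loops and multiple edges are allowed. Edges have degree $1-n$ and internal vertices have degree $n$, with the usual orientation signs. The differential contracts the edges which are not loops and have an internal endpoint. The product glues graphs along $S$.

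For $S''\subset S$, put $S'=(S\setminus S'')\sqcup\{*\}$. The cocomposition $\Delta_*:\sG(S)\to\sG(S')\otimes\sG(S'')$ is the sum of the terms $(\text{quotient})\otimes(\text{subgraph})$ over the subgraphs with external vertices $S''$, where graphs that are not allowed count as zero. This makes $\sG$ a Hopf cooperad with $\sG(\emptyset)=\Q$. Its dual is $\Graphs_n$, in which the graphs without edges span a copy of $\Com$.

The \emph{weight} $w$ of a graph is its number of edges minus its number $l$ of internal vertices. All structure maps preserve the weight, and a superscript $(w)$ denotes the part of weight $w$. If $h$ half-edges meet the external vertices, then the valence condition gives $l+h\leq 2w$.

As a graded algebra, $\sG(S)$ is free on the \emph{internally connected} graphs. These are the graphs $(\gamma,u)$ obtained from a connected graph $\gamma$ with $h\geq 1$ univalent external vertices (its \emph{hairs}) by attaching the hairs to $S$ along a map $u:\uh=\{1,\dots,h\}\to S$. Let $H_h\subset\sG(\uh)$ be the span of these graphs $\gamma$. The complex $\sI(S)$ of indecomposables of $\sG(S)$ is then, as a graded vector space,
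\begin{equation}\label{eq:I}
\sI(S)=\bigoplus_{h\geq 1}H_h\otimes_{\Sigma_h}\Q[S^{\uh}].
\end{equation}
The space $\bigoplus_hH_h$ lies in positive weights and is finite dimensional in each weight. Let $p:S\to S'$ collapse $S''$ to $*$. Modulo tensors in which both factors have positive weight, we have
\begin{equation}\label{eq:linear}
\Delta_*(\gamma,u)\equiv(\gamma,pu)\otimes 1+[u(\uh)\subset S'']\cdot 1\otimes(\gamma,u).
\end{equation}
Here and below, a condition in square brackets stands for $1$ if it holds and for $0$ otherwise.

There is a morphism of Hopf cooperads $\sG\to\Pois_n^c$ which sends the edge between $i\neq j$ to Arnold's class $\omega_{ij}$ and kills the other generators. The next lemma is due to Kontsevich and Lambrechts--Voli\'c~\cite{Ko,LV}. We repeat the argument because we allow loops.

\begin{lemm}\label{lemm:graphs}
The morphism $\sG\to\Pois_n^c$ is a quasi-isomorphism, and the complex $\sI(1)$ is acyclic.
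\end{lemm}

\begin{proof}
We have $\Pois_n^c(r)=\Pois_n^c(r-1)\otimes\Q\{1,\omega_{1r},\dots,\omega_{r-1,r}\}$. By induction on $r$, the analogous subcomplex of $\sG(r)$ maps to it by a quasi-isomorphism. The quotient of $\sG(r)$ by this subcomplex is $X\oplus X'$, where the vertex $r$ is univalent with an internal neighbor in $X$, and has valence at least two in $X'$. The component $X\to X'$ of $d$ contracts the edge at $r$ and is bijective. Hence the quotient equals $X\oplus dX$ and is acyclic.

In particular $\sG(1)^{(w)}$ is acyclic for $w>0$. Filter its decomposable part by the number of factors. The graded pieces are summands of sums of tensor products of complexes $\sI(1)^{(v)}$ with $v<w$. So $\sI(1)^{(w)}$ is acyclic by induction on $w$.
\end{proof}

\subsection{The hairy graph complex}
For a dg operad $\sO$, consider the convolution dg Lie algebra
\[
\fg(\sO)=\prod_{k\geq 1}\bigl(\sO(k)\otimes\mathrm{sgn}^{\otimes m}\bigr)^{\Sigma_k},
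\]
where the degrees of the $k$th factor are lowered by $m(k-1)$. The bracket is the commutator of the product $x\bullet y$ given by the signed sum of $x\circ_1y$ over shuffles. An element $x$ of arity one acts by the inner derivation $\ad_xy=x\circ_1y-(-1)^{|x||y|}\sum_iy\circ_ix$ of $\sO$.

The \emph{hairy graph complex} $\HGC_{m,n}$ is the dg Lie subalgebra of $\fg(\Graphs_n)$ formed by the series of connected graphs whose external vertices are univalent. The induced operations are the vertex splitting and the hair attachment of~\cite[Section 7.2]{FTW}. As in that reference, tensor products are completed by weight: $\HGC_{m,n}\hotimes R=\prod_w\HGC_{m,n}^{(w)}\otimes R$.

\part{Diagrams on trees and mapping spaces}\label{part:diagrams}

This part involves no graphs. We first express $\Map^h(\lD_m,\lD_n^{\Q})$ as a derived mapping space of diagrams of algebras. We then explain when such a space can be computed without a resolution.

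\section{From operads to diagrams of algebras}

\begin{const}
A \emph{tree} is a finite poset $T$ with a least element, the root, in which the elements below any given element form a chain. We write $\inn(x)$ for the set of immediate successors of $x\in T$. A morphism of trees is a monotone map which preserves the root and takes incomparable elements to incomparable elements. Let $\cT$ be the resulting category. The \emph{nerve} of an operad $\sO$ is the contravariant functor on $\cT$ given by
\[
N\sO(T)=\bigotimes_{x\in T}\sO(\inn(x)).
\]
A morphism $f:T\to T'$ acts as follows. The factor at $x$ is obtained by composing the operations at the elements $y\geq f(x)$ which satisfy $y\geq f(x')$ for no $x'\in\inn(x)$. An empty composite is the identity operation. Dually, the nerve of a Hopf cooperad is a covariant functor from $\cT$ to algebras. We call covariant functors on $\cT$ \emph{diagrams}. Weak equivalences of functors are always defined objectwise.
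\end{const}

The category $\cT$ is the subcategory of trees without leaves and root preserving maps in the dendroidal category. The functor $N\sO$ is the restriction of the dendroidal nerve $N_d\sO$. The functor $N_d$ is fully faithful, and the theorem of Cisinski--Moerdijk~\cite{CM} gives the derived form of this fact. Namely, for simplicial operads $\sO$ and $\sO'$, the map
\begin{equation}\label{eq:CM}
\Map^h(\sO,\sO')\to\Map^h(N_d\sO,N_d\sO')
\end{equation}
is a weak equivalence (see~\cite[Section 7]{BW} or~\cite[Section 2]{We} for this formulation). We pass to $\cT$ as in~\cite{BW}.

\begin{lemm}\label{lemm:nerve}
Let $\sO$ and $\sO'$ be operads in a category with finite products, with $\sO(0)=\sO(1)=*$. Then $\Mor(\sO,\sO')=\Mor(N\sO,N\sO')$. For simplicial operads, we also have $\Map^h(\sO,\sO')\simeq\Map^h(N\sO,N\sO')$.
\end{lemm}

\begin{proof}
The inclusion $\iota$ of $\cT$ in the dendroidal category has a left adjoint $\kappa$, which puts a nullary vertex on each leaf and a unary vertex under the root. On contravariant functors, $\kappa^*$ is therefore left adjoint to $\iota^*$. The counit $\kappa^*\iota^*N_d\sO\to N_d\sO$ forgets factors $\sO(0)$ and $\sO(1)$, so it is an isomorphism. This proves the first claim. Both $\kappa^*$ and $\iota^*$ preserve weak equivalences, so the adjunction passes to derived mapping spaces, and \eqref{eq:CM} gives the second claim.
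\end{proof}

We give diagrams of algebras and diagrams of complexes their projective model structures.

\begin{prop}\label{prop:reduction}
We have $\Map^h(\lD_m,\lD_n^{\Q})\simeq\Map^h(N\Pois_n^c,N\Pois_m^c)$, where the second space is formed in diagrams of algebras.
\end{prop}

\begin{proof}
Give simplicial presheaves on $\cT$ the injective model structure. Applied objectwise, $\langle-\rangle$ and $\Omega$ form a contravariant Quillen adjunction with diagrams of algebras. The diagram $N\sC_n$ is objectwise cofibrant, so its derived realization is $\langle N\sC_n\rangle=N\langle\sC_n\rangle$. Lemma~\ref{lemm:nerve} now gives
\[
\Map^h(\sE_m,\langle\sC_n\rangle)\simeq\Map^h(N\sE_m,\langle N\sC_n\rangle)\simeq\Map^h(N\sC_n,\Omega(N\sE_m)).
\]
By Theorem~\ref{thm:formality} and the K\"unneth formula, the maps $N\sC_n\to N\Pois_n^c$ and $\Omega(N\sE_m)\leftarrow N\sC_m\to N\Pois_m^c$ are weak equivalences.
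\end{proof}

\section{Strict and derived mapping spaces of diagrams}

Fix a diagram of algebras $A$ concentrated in degrees $\leq 0$. For any diagram of algebras $B$, put $\Map(B,A)=\Mor(B,A\otimes\Omega_\bullet)$. The object $A$ is fibrant and $A\otimes\Omega_\bullet$ is a simplicial frame on it. A functorial cofibrant replacement of $B$ thus gives a natural map $\Map(B,A)\to\Map^h(B,A)$. We call $B$ \emph{good} if this map is a weak equivalence. Cofibrant diagrams are good.

We begin with free algebras. For a diagram of complexes $M$, let $\Hom(M,A)$ be the complex of natural linear maps, and put
\[
Z(M)=\Map(\Sym M,A)=Z_0\Hom(M,A\otimes\Omega_\bullet).
\]
Ext groups are taken in the abelian category of diagrams of vector spaces. We say that a diagram of vector spaces $W$ is \emph{$A$-acyclic} if $\Ext^i(W,A_q\otimes U)=0$ for all $i>0$, all degrees $q$ and all vector spaces $U$.

\begin{lemm}\label{lemm:linear}
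There are natural isomorphisms $\pi_iZ(M)\cong H_i\Hom(M,A)$ for $i\geq 0$. If $K\subset M$ and $M/K$ is $A$-acyclic in each degree, then $Z(M)\to Z(K)$ is a Kan fibration.
\end{lemm}

\begin{proof}
Let $J_i\subset\Omega_i$ consist of the forms which vanish on all faces but the $0$th. The Moore complex of the simplicial vector space $Z(M)$ has the terms $Z_0\Hom(M,A\otimes J_i)$. Its cycles are $Z_0\Hom(M,A\otimes\Omega(\Delta^i,\partial\Delta^i))$. The complex $J_{i+1}$ is contractible and surjects onto $\Omega(\Delta^i,\partial\Delta^i)$, so the Moore boundaries are the boundaries of this Hom complex. The first claim follows, since $\Omega(\Delta^i,\partial\Delta^i)$ is homotopy equivalent to $\Q$ placed in degree $-i$.

For the second claim we need surjectivity on Moore complexes for $i>0$. The map $\Hom(M,A\otimes J_i)\to\Hom(K,A\otimes J_i)$ is onto by the vanishing of $\Ext^1$. Its target is contractible, so it is onto on cycles.
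\end{proof}

\begin{prop}\label{prop:criterion}
Let $B$ be a diagram of weight graded algebras such that each $B(T)$ is free, as a graded algebra, on generators of positive weight. Let $V$ be its diagram of indecomposables. Suppose that each $V^{(w)}$ is a bounded complex of $A$-acyclic diagrams. Then $B$ is good.
\end{prop}

\begin{proof}
Let $B_w\subset B$ be generated by the elements of weight $\leq w$. The diagram $B_0=\Q$ is good. Assume that $B_{w-1}$ is good. Put $M=B^{(w)}$ and $K=M\cap B_{w-1}$. Then $M/K=V^{(w)}$, and freeness gives
\[
B_w=B_{w-1}\otimes_{\Sym K}\Sym M.
\]
So $\Map(B_w,A)\to\Map(B_{w-1},A)$ is a base change of the fibration $Z(M)\to Z(K)$.

Resolve $K\to M$ by a cofibration $\tilde K\to\tilde M$ between cofibrant diagrams of complexes. Put $M'=K\oplus_{\tilde K}\tilde M$ and
\[
B'=B_{w-1}\otimes_{\Sym\tilde K}\Sym\tilde M=B_{w-1}\otimes_{\Sym K}\Sym M'.
\]
Both $\Map(-,A)$ and $\Map^h(-,A)$ take the first of these pushouts to a homotopy pullback. The other three corners are good, so $B'$ is good. The map $B'\to B_w$ is a weak equivalence, since on each tree it compares the homotopy pushouts of equivalent spans.

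To see that $B_w$ is good, it remains to show that $\Map(B_w,A)\to\Map(B',A)$ is a weak equivalence. This map is a base change of $Z(M)\to Z(M')$, a map between fibrations over $Z(K)$. By Lemma~\ref{lemm:linear}, it suffices that $\Hom(M,A)\to\Hom(M',A)$ be a quasi-isomorphism. Both complexes surject onto $\Hom(K,A)$, and the map on kernels is
\[
\Hom(V^{(w)},A)\to\Hom(\tilde M/\tilde K,A)=\mathbf{R}\!\Hom(V^{(w)},A).
\]
This is a quasi-isomorphism, because $V^{(w)}$ is bounded, $A$ vanishes in positive degrees, and the higher Ext groups between their terms vanish.

Finally, $B$ is the homotopy colimit of the $B_w$, while $\Map(B,A)$ is the limit of the tower of fibrations $\Map(B_w,A)$. Hence $B$ is good.
\end{proof}

\part{Homotopy Poisson structures in the graph operad}\label{part:graphs}

We now define the Hopf operad $\sP$. We prove Theorem~\ref{thm:derived} by applying Proposition~\ref{prop:criterion} to $B=N\sG$ and $A=N\sP^c$, and we prove Theorem~\ref{thm:strict} afterwards.

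\section{A resolution of the Poisson Hopf operad}

Let $\sF=\hoLie_m$ be the free graded operad on the components of an element $\ell=(\ell_2,\ell_3,\dots)$ of degree $-1$ in $\fg(\sF)$, with the differential $d\ell=-\frac12[\ell,\ell]$. By Koszul duality~\cite{GK}, the map $\sF\to\Lie_m$ which sends $\ell_2$ to the bracket and the other generators to zero is a quasi-isomorphism.

In an operad $\sO$ under $\Com$, a \emph{multiderivation} is an operation which satisfies the Leibniz rule for $\mu$ in each variable. The multiderivations form a dg Lie subalgebra of $\fg(\sO)$, whose bracket is the Schouten bracket. Indeed, the failure of the Leibniz rule for $x\bullet y$ is a sum of products $x(\cdots)y(\cdots)$, and these cancel in the commutator.

\begin{const}
Let $\sP$ be the graded operad generated by $\Com$ and $\sF$, subject to the relations that each $\ell_k$ is a multiderivation. Then $[\ell,\ell]$ is a multiderivation too, so the differential of $\sF$ extends to $\sP$ with $d\mu=0$. We define operad morphisms $\epsilon:\sP\to\Com$ and $\Delta:\sP\to\sP\otimes\sP$ (the arity-wise tensor product) by
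\[
\epsilon(\mu_S)=\mu_S,\qquad\epsilon(\ell_k)=0,\qquad\Delta(\mu_S)=\mu_S\otimes\mu_S,\qquad\Delta(\ell_k)=\ell_k\otimes\mu_k+\mu_k\otimes\ell_k.
\]
Derivations kill $e$, so the counit $\epsilon$ can be computed by inserting $e$ in all inputs.
\end{const}

\begin{prop}\label{prop:P}
Composition gives an isomorphism $\Com\circ\sF\cong\sP$. In particular, each $\sP(S)$ is finite dimensional and non-negatively graded, and $\sP(0)=\sP(1)=\Q$. The maps $\Delta$ and $\epsilon$ make $\sP$ a dg Hopf operad, and $\sP\to\Pois_m$ is a quasi-isomorphism of Hopf operads.
\end{prop}

\begin{proof}
Multilinear operations on a graded vector space $L$ extend uniquely to multiderivations of $\Sym L$. Hence the free graded $\sP$-algebra on $X$ is $\Sym(\sF(X))$. This gives $\Com\circ\sF\cong\sP$, and so $H(\sP)=\Com\circ\Lie_m=\Pois_m$.

The operations $\ell'_k=\ell_k\otimes\mu_k$ and $\ell''_k=\mu_k\otimes\ell_k$ are multiderivations in $\sP\otimes\sP$, so $\Delta$ is well defined. Both $\ell'$ and $\ell''$ are Maurer--Cartan elements. Thus $\Delta$ commutes with $d$ provided that $[\ell',\ell'']=0$. We test this on a tensor product $B'\otimes B''$ of free $\sP$-algebras. As $[\ell',\ell'']$ is a multiderivation, we may take each argument in $B'\otimes 1$ or in $1\otimes B''$. On such arguments $\ell''$ has its values in $1\otimes B''$, and $\ell'$ vanishes when one of its arguments lies there. So $\ell'\bullet\ell''$ vanishes on them, and likewise $\ell''\bullet\ell'$. The coalgebra axioms and the compatibility with the coproduct of $\Pois_m$ hold on generators.
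\end{proof}

\section{The vanishing of Ext groups and the proof of Theorem~\ref{thm:derived}}\label{sec:ext}

Let $A=N\sP^c$. Until the proof of the theorem, we ignore the differentials of $\sG$ and $\sP$.

Let $W_h(T)$ be the vector space with basis the pairs $(x,u)$, where $x\in T$ and $u:\uh\to\inn(x)$. By \eqref{eq:I}, the diagram of indecomposables of $N\sG$ is
\begin{equation}\label{eq:V}
V=\bigoplus_{h\geq 1}H_h\otimes_{\Sigma_h}W_h.
\end{equation}
Iterating \eqref{eq:linear}, we find that a morphism $f:T\to T'$ acts on $W_h$ by
\begin{equation}\label{eq:W}
f_*(x,u)=\sum_y(y,u_y).
\end{equation}
The sum runs over the $y$ such that $f(x)\leq y<fu(a)$ for all $a\in\uh$, and $u_y(a)$ is the element of $\inn(y)$ which is $\leq fu(a)$. The constant maps $u$ span a copy of $W_1$ in $W_h$. We treat this subdiagram and the quotient $\overline W_h=W_h/W_1$ in turn.

\begin{lemm}\label{lemm:W1}
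The diagram $W_1$ is projective.
\end{lemm}

\begin{proof}
The basis of $W_1(T)$ is indexed by the elements of $T$ other than the root. For $x\in T$, let $s_x$ be the sum of those which are $\leq x$. Formula \eqref{eq:W} gives $f_*s_x=s_{f(x)}$. Hence $x\mapsto(1,s_x)$ is a natural isomorphism $\Q[T]\cong\Q\oplus W_1(T)$. The functor $T\mapsto T$ is represented by the chain with two elements, so $T\mapsto\Q[T]$ is projective.
\end{proof}

Now fix $h\geq 2$. Let $\Pi$ be the set of partitions of $\uh$ with at least two blocks, and write $\pi\leq\pi'$ when $\pi'$ refines $\pi$. We regard a partition as its set of blocks. Operadic composition defines a graded linear category $\cP$ with the objects $\Pi$ and the morphisms
\[
\cP(\pi,\pi')=\bigotimes_{b\in\pi}\sP(\{b'\in\pi'\mid b'\subset b\})\quad\text{for $\pi\leq\pi'$},
\]
the other morphism spaces being zero. It has a right module $M(\pi)=\sP(\pi)$, and a left module $E(\pi)=\Q$ on which it acts through $\epsilon$.

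\begin{lemm}\label{lemm:resolution}
For every vector space $U$, we have $\bigoplus_q\Ext^i(\overline W_h,A_q\otimes U)\cong\Tor_i^{\cP}(M,E)^*\otimes U$.
\end{lemm}

\begin{proof}
Let $C(T)$ be the set of non-constant maps $\psi:\uh\to T$ whose distinct values are incomparable, ordered pointwise. This poset is a functor of $T$. Given $\psi$, let $x$ be the greatest common lower bound of its values, and let $\bar\psi(a)$ be the element of $\inn(x)$ which is $\leq\psi(a)$. Then $\bar\psi$ is non-constant and $\bar\psi\leq\psi$. If $\psi\leq\psi'$, then $\psi'$ gives the same $x$ and the same $\bar\psi$. So each component of $C(T)$ has a least element, and these least elements form the basis of $\overline W_h(T)$. By \eqref{eq:W}, this identification is natural. The simplicial chain complex of $C(-)$ is therefore a resolution of $\overline W_h$.

Consider a simplex $\psi_0\leq\dots\leq\psi_k$ of $C(T)$, and let $\pi_j\in\Pi$ be the partition into fibers of $\psi_j$. If $\psi_{j+1}(a)=\psi_{j+1}(a')$, then $\psi_j(a)$ and $\psi_j(a')$ are comparable, hence equal. So $\sigma=(\pi_0\leq\dots\leq\pi_k)$ is a chain in $\Pi$. Let $T_\sigma$ be the tree $\{\text{root}\}\sqcup\pi_0\sqcup\dots\sqcup\pi_k$, in which each block of $\pi_{j+1}$ is a successor of the block of $\pi_j$ containing it. The simplices of type $\sigma$ are exactly the morphisms $T_\sigma\to T$. Thus the $k$th term of our resolution is the finite sum of projectives $\bigoplus_\sigma\Q[\cT(T_\sigma,-)]$.

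By the Yoneda lemma, the Ext groups are computed by the dual, tensored with $U$, of the complex with the terms
\[
\bigoplus_\sigma N\sP(T_\sigma)=\bigoplus_{\pi_0\leq\dots\leq\pi_k}M(\pi_0)\otimes\cP(\pi_0,\pi_1)\otimes\dots\otimes\cP(\pi_{k-1},\pi_k)\otimes E(\pi_k).
\]
The last factor comes from the copies of $\sP(\emptyset)=\Q e$ at the top level. The faces compose adjacent factors, and the last face inserts $e$, that is, applies $\epsilon$. This is the bar complex for $\Tor^{\cP}(M,E)$.
\end{proof}

\begin{lemm}\label{lemm:tor}
We have $\Tor_i^{\cP}(M,E)=0$ for $i>0$.
\end{lemm}

\begin{proof}
Let $\cF\subset\cP$ be the subcategory defined by $\sF\subset\sP$, and let $\mu_{\pi\rho}\in\cP(\pi,\rho)$ be the tensor product of the commutative products. The identity $\sP=\Com\circ\sF$ gives
\[
\cP(\pi,-)=\bigoplus_{\rho\geq\pi}\mu_{\pi\rho}\cdot\cF(\rho,-),
\]
so $\cP$ is free as a right $\cF$-module. Let $E_0\subset E$ be the $\cF$-submodule concentrated at the partition into singletons. The same formula shows that $\cP\otimes_{\cF}E_0\to E$ is an isomorphism. Hence $\Tor^{\cP}(M,E)=\Tor^{\cF}(M,E_0)$.

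Since $\sF$ is a free operad, we can sort the operations of $\Com\circ\sF$ of arity at least two by the operation at their root, which is a product or a generator of $\sF$. This gives
\[
M=\bigoplus_{\rho\in\Pi}\bigl(\mu_\rho\cdot\cF(\rho,-)\oplus\ell_\rho\cdot\cF(\rho,-)\bigr).
\]
So $M$ is a free right $\cF$-module, and its higher Tor groups vanish.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:derived}]
The three lemmas show that $W_1$ and $\overline W_h$ are $A$-acyclic, and hence so is every $W_h$. By \eqref{eq:V}, each $V^{(w)}$ is bounded, and its terms are summands of finite sums of diagrams $W_h$. So Proposition~\ref{prop:criterion} applies to $N\sG$, and we obtain
\[
\Map(\sG,\sP^c)=\Map(N\sG,N\sP^c)\simeq\Map^h(N\sG,N\sP^c)\simeq\Map^h(N\Pois_n^c,N\Pois_m^c).
\]
The equality is Lemma~\ref{lemm:nerve}, applied for each $k$ in the opposite of the category of $\Omega_k$-algebras. The last equivalence comes from Lemma~\ref{lemm:graphs} and Proposition~\ref{prop:P}. We conclude by Proposition~\ref{prop:reduction}.
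\end{proof}

\section{From strict morphisms to hairy graphs, the proof of Theorem~\ref{thm:strict} and of Theorem~\ref{thm:main}}

A morphism from $\sP$ to the graph operad may deform the product, while a Maurer--Cartan element of $\HGC_{m,n}$ may deform the differential through its graphs with one hair. We introduce a space in which both deformations are allowed, and we show that either one can be removed by conjugation.

Let $R=\Omega_k$. All objects defined below are natural in $R$, hence simplicial. Put
\[
\sO(S)=\Hom(\sG(S),R)=\Graphs_n(S)\hotimes R.
\]
This is a complete dg Hopf operad over $R$, whose counit is the projection to weight zero. Each $\sP(S)$ is finite dimensional, so the $k$-simplices of $\Map(\sG,\sP^c)$ are the morphisms of dg Hopf operads $\sP\to\sO$. An element $x\in\sO(S)$ is \emph{primitive} if its coproduct is $x\otimes\mu_S+\mu_S\otimes x$, or equivalently if $x\in\Hom(\sI(S),R)$.

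\begin{lemm}\label{lemm:hairy}
The primitive multiderivations in $\fg(\sO)$ are the elements of $\HGC_{m,n}\hotimes R$.
\end{lemm}

\begin{proof}
Let $x\in\sO(S)$ be primitive. Take a graph $(\gamma,u)$ and split its vertex $s\in S$ into two external vertices, which receive complementary sets $J$ and $J'$ of the hairs at $s$. By \eqref{eq:linear}, the Leibniz rule in the variable $s$, evaluated on this graph, reads
\[
x(\gamma,u)=\bigl([J=\emptyset]+[J'=\emptyset]\bigr)\,x(\gamma,u).
\]
This holds for all splittings if and only if $s$ is univalent or $x(\gamma,u)=0$.
\end{proof}

\begin{const}
Let $\fh=\Hom(\sI(1),R)$ be the dg Lie algebra of primitive elements in $\sO(1)$. Let $Y$ be the set of pairs $(\delta,\phi)$, where $\delta$ is a Maurer--Cartan element of $\fh$ and $\phi:\sP\to\sO$ is a morphism of graded Hopf operads such that
\begin{equation}\label{eq:Y}
\phi\circ d=(d+\ad_\delta)\circ\phi.
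\end{equation}
The group $\Gamma=\exp(\fh_0)\subset\sO(1)$ consists of group-like elements of degree zero. It acts on the graded Hopf operad $\sO$ by $\Ad_gy=g\circ y\circ(g^{-1},\dots,g^{-1})$, and we have $\Ad_{\exp x}=\exp(\ad_x)$. It acts on $Y$ by
\[
g\cdot(\delta,\phi)=(g\delta g^{-1}-(dg)g^{-1},\Ad_g\circ\phi).
\]
We consider the following subsets of $Y$ and subgroups of $\Gamma$:
\[
Y'=\{\delta=0\},\qquad\Gamma'=\{dg=0\},\qquad Y''=\{\phi(\mu)=\mu\},\qquad\Gamma''=\{\Ad_g\mu=\mu\}.
\]
\end{const}

\begin{lemm}\label{lemm:slices}
As simplicial sets, $Y'=\Map(\sG,\sP^c)$ and $Y''\cong\MC_\bullet(\HGC_{m,n})$.
\end{lemm}

\begin{proof}
The first identity is clear. For the second, note that $\phi(e)=e$ always holds, because $\phi$ preserves counits. By the presentation of $\sP$ and Lemma~\ref{lemm:hairy}, a morphism of graded Hopf operads with $\phi(\mu)=\mu$ amounts to an element $\beta=\phi(\ell)$ of degree $-1$ in $\HGC_{m,n}\hotimes R$ whose graphs have at least two hairs. It suffices to impose \eqref{eq:Y} on generators. On $e$ it is automatic. On $\mu$ it says that $\delta$ is a derivation, that is, a series of graphs with one hair. On $\ell$ it reads $d\beta+[\delta,\beta]+\frac12[\beta,\beta]=0$. Together with the equation for $\delta$, this is the Maurer--Cartan equation for $\delta+\beta$.
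\end{proof}

\begin{lemm}\label{lemm:orbits}
Every orbit of $\Gamma$ in $Y$ meets both $Y'$ and $Y''$.
\end{lemm}

\begin{proof}
In each case we remove the unwanted term of lowest weight $w$ by an element $\exp(x)$ with $x$ of weight $w$. The product of these elements converges.

The lowest term of $\delta$ is closed. It equals some $dx$, because $\fh$ is acyclic in each weight by Lemma~\ref{lemm:graphs}. The action of $\exp(x)$ removes it.

Next, write $\phi(\mu)=\mu+\nu+\cdots$, where $\nu$ is the term of lowest positive weight. Since $\phi(\mu)$ is group-like, $\nu$ is primitive. Fix $\gamma\in H_h$. For $J\subset\uh$, let $\nu(J)$ be the value of $\nu$ on $\gamma$ with the hairs in $J$ attached to the vertex $1$ and the others to the vertex $2$. The product $\phi(\mu)$ is commutative with unit $e$, so
\[
\nu(J)=\nu(\uh\setminus J),\qquad\nu(\emptyset)=\nu(\uh)=0.
\]
Its associativity gives $\nu\circ_1\mu+\mu\circ_1\nu=\nu\circ_2\mu+\mu\circ_2\nu$. Evaluate this on $\gamma$ with the sets of hairs $J_1,J_2,J_3$ attached to the vertices $1,2,3$, where $J_1$ and $J_3$ are non-empty. By \eqref{eq:linear}, we get $\nu(J_1\cup J_2)=\nu(J_1)$.

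Any two non-empty proper subsets of $\uh$ are linked through such subsets by inclusions and complements. So $\nu$ takes a single value $x(\gamma)$ on them; we put $x(\gamma)=0$ if $h=1$. This value does not depend on the numbering of the hairs, and hence defines $x\in\fh_0$. By \eqref{eq:linear} again,
\[
(\ad_x\mu)(J)=\bigl(1-[J=\emptyset]-[J=\uh]\bigr)\,x(\gamma)=\nu(J).
\]
The action of $\exp(-x)$ therefore removes $\nu$.
\end{proof}

\begin{lemm}\label{lemm:groups}
The simplicial groups $\Gamma$, $\Gamma'$ and $\Gamma''$ are contractible.
\end{lemm}

\begin{proof}
Let $L_w$ be the dual of the finite dimensional complex $\sI(1)^{(w)}$. The logarithm identifies $\Gamma$ with $\prod_w(L_w\otimes\Omega_\bullet)_0$. It identifies $\Gamma''$ with the part with one hair, by Lemma~\ref{lemm:hairy}, and $\Gamma'$ with the cycles. As $L_w$ is acyclic, we can write $L_w=U_w\oplus dU_w$, and then $d$ maps $\prod_w(U_w\otimes\Omega_\bullet)_1$ isomorphically onto these cycles. So all three simplicial sets are products of copies of the contractible Kan complexes $\Omega^p_\bullet$.
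\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strict}]
An element of $\Gamma$ carries a given point of $Y'$ into $Y'$ if and only if it lies in $\Gamma'$. With Lemma~\ref{lemm:orbits}, this shows that the action map $\Gamma\times Y'\to Y$ is the quotient by a free action of $\Gamma'$. It is thus a principal fibration, and its fiber is contractible by Lemma~\ref{lemm:groups}. Since $\Gamma$ is contractible too, the inclusion $Y'\to Y$ is a weak equivalence. The same argument applies to $Y''$ and $\Gamma''$. By Lemma~\ref{lemm:slices}, we obtain weak equivalences
\[
\Map(\sG,\sP^c)\xrightarrow{\ \simeq\ }Y\xleftarrow{\ \simeq\ }\MC_\bullet(\HGC_{m,n}).\qedhere
\]
\end{proof}

Theorems~\ref{thm:derived} and~\ref{thm:strict} together give Theorem~\ref{thm:main}.\qed

\end{document}
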